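\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the H\"older exponent formula]{A short proof of the H\"older exponent formula for invariant subsets of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\eta(t)$ be the Hausdorff dimension of the set of points whose orbit under $x \mapsto dx \bmod 1$ avoids $(0,t)$. Carminati and Tiozzo showed that $\eta$ has local H\"older exponent $\eta(t)$ at each bifurcation parameter $t$. We give a short, self-contained proof. It rests on the fact that, when base-$d$ digits are read in a smaller base, a carry can only lower the value. The argument also gives an explicit H\"older inequality, valid for all pairs of parameters.
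\end{abstract}

\maketitle

When a hole is opened in the phase space of an expanding map, the points which never escape form a fractal set, and one may ask how fast its dimension drops as the hole grows. For linear maps of the circle and holes adjacent to the fixed point $0$, this question has an exact answer.

Fix an integer $d \geq 2$ and let $g(x) := dx \bmod 1$. For $t \in [0,1]$, put
$$K(t) := \{ x \in \mathbb{R}/\mathbb{Z} \ : \ g^k(x) \notin (0,t) \ \ \forall k \geq 0 \}, \qquad \eta(t) := \textup{H.dim }K(t).$$
A parameter is \emph{stable} if $K(\cdot)$ is constant on one of its neighbourhoods in $[0,1]$. The remaining parameters form the \emph{bifurcation set} $\mathcal{U}$. Urba\'nski \cite{Urb} showed that $\eta$ is a devil's staircase. Its regularity is measured by the \emph{local H\"older exponent}
$$\alpha(f,t) := \liminf_{t' \to t} \frac{\log |f(t) - f(t')|}{\log |t - t'|},$$
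where the quotient is $+\infty$ if $f(t') = f(t)$. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Carminati--Tiozzo \cite{CT}] \label{T:main}
For every $d \geq 2$ and every $t \in \mathcal{U}$, one has
$$\alpha(\eta, t) = \eta(t).$$
\end{theorem}

The inequality $\alpha(\eta,t) \geq \eta(t)$ will come in a stronger form, in which the bifurcation set plays no role and the constant does not depend on the parameter.

\begin{theorem} \label{T:global}
For all distinct $t, t' \in [0,1]$, one has
$$|\eta(t) - \eta(t')| \leq \frac{d^2}{\log d} \, |t - t'|^{\max\{\eta(t), \eta(t')\}}.$$
\end{theorem}

Let us describe the idea. Reflect the circle so that the hole becomes $(s,1)$, with $s = 1-t$, and let $F_\beta(x)$ be the number obtained by reading the base-$d$ digits of $x$ in base $\beta > 1$. We shall see that, for \emph{every} parameter,
\begin{equation} \label{E:idea}
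d^{\eta(t)} \geq \beta \qquad \Longleftrightarrow \qquad F_\beta \geq 1 \textup{ on } [s,1].
\end{equation}
If $\beta \leq d$, then adding $d^{-n}$ to $x$ raises $F_\beta(x)$ by at most $\beta^{-n}$, however many carries occur. Thus widening the hole by $d^{-n}$ spoils the right-hand inequality by at most $\beta^{-n}$. For $\beta = d^{\eta(t)}$ this error equals $(d^{-n})^{\eta(t)}$, which is the origin of Theorem \ref{T:global}. To see that the exponent cannot be improved on $\mathcal{U}$, we either truncate the expansion of $s$ or add one digit to it.

\medskip

The proof in \cite{CT} starts instead from Urba\'nski's equation for $\eta(t)$, which holds only for $t \in \mathcal{U}$ and is derived there from the dimension formula for countable iterated function systems. It then uses Rouch\'e's theorem, a comparison of the Euclidean and symbolic distances on $\mathcal{U}$, an extension of the estimates across the gaps of $\mathcal{U}$, and a construction of periodic approximants. None of these is needed here, and the extreme parameters $t = 0$ and $t = 1 - 1/d$ require no separate estimates. We use nothing about Hausdorff dimension beyond its definition.

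Several ingredients are borrowed. The equivalence \eqref{E:idea} is a form of \cite[Remark 11]{CT}, which is stated there without proof and not used. Our contribution is to prove it directly and to combine it with carries. One half of its proof is the greedy algorithm of R\'enyi \cite{Ren}, and the other uses the easy inclusion in \cite[Proposition 10]{CT}. Lemma \ref{L:root} is Urba\'nski's equation, and its proof is a version of the classical argument for Parry's characterization of the $\beta$-expansions of $1$ \cite{Par}. Lemma \ref{L:bif}, the use of truncations and the final comparison of nearby roots also come from \cite{CT}. Everything we use is proved below.

Among related works, Nilsson \cite{Nil} studied the continuity and the plateaux of $\eta$ by elementary means. Theorem \ref{T:global} is akin to the known bounds on the distance between two bases whose expansions of $1$ share a prefix (see \cite{Sch}). Bandtlow and Rugh \cite{BR} treat general holes by spectral perturbation theory, and recover the inequality $\alpha(\eta,t) \geq \eta(t)$ for the doubling map. Kuang, Li and Xiao \cite{KLX} extend this inequality to $\beta$-transformations, under a condition on $t$. Analogues of Theorem \ref{T:main} are due to Tiozzo \cite{Ti} for unimodal maps and to Kewarth \cite{Kew} for core entropy.

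\section*{Digits and carries}

The reflection $x \mapsto -x$ commutes with $g$ and sends $(0,t)$ to $(1-t,1)$. From now on we work on $[0,1]$, taking $g(x) \in [0,1)$ for $x < 1$ and $g(1) := 1$. For $s \in [0,1]$, let
$$E(s) := \{ x \in [0,1] \ : \ g^k(x) \leq s \ \ \forall k \geq 0 \}.$$
This set is forward invariant. It is the mirror image of $K(1-s)$ for $s < 1$, while $E(1) = [0,1]$. We shall study the non-decreasing function
$$b(s) := d^{\,\textup{H.dim }E(s)} = d^{\,\eta(1-s)} \in [1,d].$$
Since the logarithm is bi-Lipschitz on $[1,d]$, we have $\alpha(\eta,t) = \alpha(b,1-t)$.

We write $x = .x_1x_2\dots$ for the base-$d$ expansion of $x$. If $x < 1$ we choose the one which does not end with $(d-1)^\infty$, while all digits of $1$ equal $d-1$. Then $g$ shifts the digits, and the order of $[0,1]$ is the lexicographic one. For $\beta > 1$, define
$$F_\beta(x) := \sum_{k=1}^\infty x_k \beta^{-k}.$$
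If $x$ has finitely many non-zero digits, we also allow $\beta = 1$. Note that $F_d(x) = x$, and that $F_\beta(x) \leq F_\beta(1) = \frac{d-1}{\beta-1}$ for $\beta > 1$.

\begin{lemma} \label{L:carry}
Let $1 < \beta \leq d$, $n \geq 1$ and $0 \leq x < 1 - d^{-n}$. Then
$$F_\beta(x + d^{-n}) \leq F_\beta(x) + \beta^{-n}.$$
\end{lemma}

\begin{proof}
The digits of $x + d^{-n}$ are obtained by adding $1$ to $x_n$ and then carrying. The addition raises the value in base $\beta$ by $\beta^{-n}$. A carry from position $k$ to position $k-1$ changes it by $(\beta - d)\beta^{-k} \leq 0$.
\end{proof}

\section*{The bifurcation set}

We need only a necessary condition for a parameter to lie in $\mathcal{U}$.

\begin{definition}
A number $s \in [0,1]$ is \emph{admissible} if $s \geq 1/d$ and $s \in E(s)$.
\end{definition}

\begin{lemma} \label{L:bif}
If $t \in \mathcal{U}$, then $s = 1-t$ is admissible.
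\end{lemma}

\begin{proof}
On $[0,1/d)$ we have $g(x) = dx$. Hence $E(s) = \{0\}$ for all $s < 1/d$, and the corresponding parameters $t$ are stable.

Suppose now that $s \notin E(s)$, so that $0 < s < g^k(s) < 1$ for some $k$. Then $g^k$ is continuous at $s$, so for small $\epsilon > 0$ we have $g^k > s + \epsilon$ on $J := [s - \epsilon, s + \epsilon]$. No orbit in $E(s+\epsilon)$ can visit $J$. Thus $E(s + \epsilon) = E(s - \epsilon)$, and $t$ is again stable.
\end{proof}

\section*{A criterion for the dimension}

For $\theta > 0$ and $A \subseteq \mathbb{R}$, let $H^\theta(A)$ be the infimum of $\sum_j |I_j|^\theta$ over all countable covers of $A$ by intervals of positive length. This quantity (the \emph{Hausdorff content}) is countably subadditive, is finite on bounded sets, and is multiplied by $\rho^\theta$ under a similarity of ratio $\rho$. Moreover, $H^\theta(A) = 0$ implies $\textup{H.dim }A \leq \theta$, and $H^\theta(A) > 0$ implies $\textup{H.dim }A \geq \theta$.

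\begin{proposition} \label{P:crit}
Let $s \in [0,1]$ and $\beta > 1$. Then $b(s) \geq \beta$ if and only if $F_\beta(x) \geq 1$ for all $x \in [s,1]$.
\end{proposition}

\begin{proof}
Suppose that $F_\beta(x) < 1$ for some $x \in [s,1]$. Pick $\gamma = d^\theta \in (1,\beta)$ so close to $\beta$ that $F_\gamma(x) < 1$. Any $y \in E(s) \setminus \{x\}$ is smaller than $x$, so for some $k \geq 1$ we can write
$$y = .x_1 \dots x_{k-1} y_k + d^{-k} g^k(y), \qquad \textup{with } y_k < x_k \textup{ and } g^k(y) \in E(s).$$
Thus $E(s) \setminus \{x\}$ is covered by taking, for each $k$, exactly $x_k$ copies of $E(s)$ scaled by $d^{-k}$. It follows that
$$H^\theta(E(s)) \leq F_\gamma(x) \, H^\theta(E(s)).$$
Hence $H^\theta(E(s)) = 0$, and $b(s) \leq \gamma < \beta$.

Conversely, suppose that $F_\beta \geq 1$ on $[s,1]$. In particular $C := F_\beta(1) \geq 1$, that is, $\beta \leq d$. Given $u_0 \in [0,1)$, define
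$$x_k := \lfloor \beta u_{k-1} \rfloor \in \{0, \dots, d-1\}, \qquad u_k := \beta u_{k-1} - x_k \in [0,1).$$
Then $\sum_{j \geq 1} x_{k+j} \beta^{-j} = u_k < 1$ for all $k \geq 0$. As $C \geq 1$, the sequence $(x_k)$ does not end with $(d-1)^\infty$, so it is the expansion of a point $x$. Since $F_\beta(g^k(x)) = u_k < 1$, the orbit of $x$ avoids $[s,1]$. This proves
$$F_\beta(E(s)) \supseteq [0,1).$$
Now write $\beta = d^\theta$, and let $I$ be an interval with $d^{-n-1} < |I| \leq d^{-n}$, $n \geq 0$. The points of $I \cap [0,1]$ have at most two different prefixes of length $n$. So their images under $F_\beta$ lie in two intervals, each of length $C\beta^{-n} \leq C\beta |I|^\theta$. Therefore any cover of $E(s)$ by intervals $I_j$ with $0 < |I_j| \leq 1$ satisfies $2C\beta \sum_j |I_j|^\theta \geq 1$. Hence $H^\theta(E(s)) > 0$, and $b(s) \geq \beta$.
\end{proof}

For admissible $s$, it is enough to test the criterion at the point $s$ itself.

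\begin{lemma} \label{L:root}
If $s$ is admissible, then $F_{b(s)}(s) = 1$, and $b(s) > 1$ unless $s = 1/d$.
\end{lemma}

\begin{proof}
If $s = 1/d$, then $F_\beta(s) = 1/\beta$, so $b(s) = 1$ by Proposition \ref{P:crit} and the claim holds. Otherwise the digits of $s$ add up to at least $2$, while $F_d(s) \leq 1$. So $F_\beta(s) = 1$ for some $\beta > 1$. Since $F_\gamma(s) < 1$ for all $\gamma > \beta$, Proposition \ref{P:crit} gives $b(s) \leq \beta$.

Let $M := \sup_{E(s)} F_\beta$, and note that $1 \leq M < \infty$. For $y \in E(s)$ and $x \in [y,1]$ we have
\begin{equation} \label{E:M}
F_\beta(y) \leq F_\beta(x) + (M-1)/\beta.
\end{equation}
Indeed, this is clear if $x = y$. If instead the expansions first differ at position $k$, then $y_k \leq x_k - 1$, so $F_\beta(y) \leq F_\beta(x) + \beta^{-k}\big(F_\beta(g^k(y)) - 1\big)$, which implies \eqref{E:M}.

Taking $x = s$ in \eqref{E:M} and the supremum over $y$, we get $M - 1 \leq (M-1)/\beta$, so $M = 1$. Taking now $y = s$, we get $F_\beta \geq 1$ on $[s,1]$. Hence $b(s) \geq \beta$ by Proposition \ref{P:crit}.
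\end{proof}

\section*{The local H\"older exponent}

We first estimate the effect of widening the hole by $d^{-n}$.

\begin{proposition} \label{P:step}
Let $s, s' \in [0,1]$ and let $n \geq 0$ be an integer with $0 \leq s - s' \leq d^{-n}$. Then
\begin{equation} \label{E:step}
0 \leq b(s) - b(s') \leq b(s)^{1-n}.
\end{equation}
In particular, $b$ is continuous.
\end{proposition}

\begin{proof}
Let $\beta := b(s)$ and $\gamma := \beta(1 - \beta^{-n})$. We must show that $b(s') \geq \gamma$, so we may assume $\gamma > 1$, which forces $\beta > 1$ and $n \geq 1$. Let $x \in [s',1]$. If $x + d^{-n} < 1$, then $x + d^{-n} \in [s,1)$, so Lemma \ref{L:carry} and Proposition \ref{P:crit} give
$$F_\beta(x) + \beta^{-n} \geq F_\beta(x + d^{-n}) \geq 1.$$
Otherwise, $F_\beta(x) + \beta^{-n} \geq x + d^{-n} \geq 1$ simply because $\beta \leq d$. In both cases, comparing the two series term by term, we find
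$$F_\gamma(x) \geq \frac{\beta}{\gamma} F_\beta(x) \geq \frac{\beta}{\gamma}(1 - \beta^{-n}) = 1.$$
So $b(s') \geq \gamma$ by Proposition \ref{P:crit}.

Finally, let $\Delta := b(s) - b(s')$. Since $b(s) \geq 1 + \Delta$, eq.~\eqref{E:step} gives $\Delta(1+\Delta)^{n-1} \leq 1$ for $n \geq 1$. Thus $\Delta$ is uniformly small for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
We may assume $t < t'$, so that $\eta(t) \geq \eta(t')$. Let $s := 1-t$ and $s' := 1-t'$, and choose $n \geq 0$ with $d^{-n-1} < t' - t \leq d^{-n}$. The logarithm is $1$-Lipschitz on $[1,d]$, so by \eqref{E:step}
\[ \big(\eta(t) - \eta(t')\big) \log d \leq b(s) - b(s') \leq b(s)^2 \, (d^{-n-1})^{\eta(t)} \leq d^2 (t'-t)^{\eta(t)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem \ref{T:global} gives $|\eta(t) - \eta(t')| \leq \frac{d^2}{\log d}|t-t'|^{\eta(t)}$ for all $t' \neq t$. Hence $\alpha(\eta,t) \geq \eta(t)$.

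For the opposite inequality, let $s := 1-t$ and $\beta := b(s)$. By Lemmas \ref{L:bif} and \ref{L:root}, $s$ is admissible and $F_\beta(s) = 1$. For infinitely many $n$, we shall find $r_n$ with $0 < |r_n - s| \leq d^{1-n}$ such that $\beta_n := b(r_n)$ satisfies
\begin{equation} \label{E:move}
|F_{\beta_n}(s) - 1| \geq \beta_n^{-n}.
\end{equation}
Note that $\beta_n \to \beta$ as soon as $r_n \to s$, since $b$ is continuous.

\smallskip
\emph{Case 1: $s$ has infinitely many non-zero digits.} Here $\beta > 1$. For each $n$ with $s_n \neq 0$, let $r_n := .s_1 \dots s_{n-1}$. If $n$ is large then $\beta_n > 1$, and Proposition \ref{P:crit} gives $F_{\beta_n}(r_n) \geq 1$. Hence $F_{\beta_n}(s) \geq 1 + \beta_n^{-n}$.

\smallskip
\emph{Case 2: $s = .s_1 \dots s_m$.} For $n \geq 2m$, let $r_n := s + d^{-n}$. We check that $r_n$ is admissible. If $1 \leq k \leq m$, then $g^k(s) \leq s$, and equality is impossible because the orbit of $s$ ends at $0$. Both numbers are multiples of $d^{-m}$, so
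$$g^k(r_n) = g^k(s) + d^{k-n} \leq g^k(s) + d^{-m} \leq s.$$
If $k > m$, then $g^k(r_n) = g^k(d^{-n}) \leq 1/d \leq s$. Thus Lemma \ref{L:root} applies to $r_n$, and gives $1 = F_{\beta_n}(r_n) = F_{\beta_n}(s) + \beta_n^{-n}$.

\smallskip
This proves \eqref{E:move}. Now the function $\gamma \mapsto F_\gamma(s)$ is differentiable at $\beta$. Indeed, in Case 1 it is a power series in $1/\gamma$ with bounded coefficients and $\beta > 1$, while in Case 2 it is a polynomial in $1/\gamma$. Its value at $\beta$ is $1$, so by \eqref{E:move} there is $L \geq 1$ such that $\beta_n^{-n} \leq L|\beta_n - \beta|$ for all large $n$ in our sequence. Therefore
$$\frac{\log |b(r_n) - b(s)|}{\log |r_n - s|} \leq \frac{n \log \beta_n + \log L}{(n-1)\log d} \longrightarrow \frac{\log \beta}{\log d} = \eta(t),$$
and $\alpha(\eta,t) = \alpha(b,s) \leq \eta(t)$.
\end{proof}

\begin{remark}
The bound \eqref{E:step} is attained for every $d$ and every $n \geq 2$. Indeed, take $s' = 1/d$ and $s = 1/d + d^{-n}$. Lemma \ref{L:root} gives $b(s') = 1$ and $b(s)^{-1} + b(s)^{-n} = 1$, that is, $b(s) - b(s') = b(s)^{1-n}$.
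\end{remark}

\begin{remark}
One may also consider, as in \cite{CT}, the supremum $\widetilde{\alpha}(\eta,t)$ of the exponents for which $\eta$ is H\"older on a whole neighbourhood of $t$. Theorem \ref{T:global} and the continuity of $\eta$ give $\widetilde{\alpha}(\eta,t) \geq \eta(t)$. Since $\widetilde{\alpha} \leq \alpha$, this exponent too equals $\eta(t)$ for all $t \in \mathcal{U}$.
\end{remark}

\end{document}
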